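# Laplacian Modes as Principal Components of Frequency Synchronization on Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** McGraw and Menzinger found numerically that frequency synchronization on a network proceeds through nearly independent transitions of the Laplacian modes, with high modes going first. We prove quantitative laws for this behavior in the nonlinear Kuramoto model. For independent frequencies of variance $\sigma^2$ and weak coupling $\beta$, the second-moment matrix of the long-time frequencies is $\sigma^2I-\beta^2L$, with an average error $O(\beta^3\log^{5/2}(1/\beta))$ per mode. This holds on every network of bounded degree, uniformly in its size and for all initial phases, and it extends to weighted and directed couplings. Clustering enters at third order, and we compute its contribution to the total variance. On strongly modular networks a law of the same form governs the low modes after the main spectral peak has locked. For communities attached to a large core we obtain the complete transition curves. These transitions are asymptotically independent, and their order depends on localization as well as on eigenvalue.

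## I. Introduction

The Laplacian of an oscillator network appears when the dynamics is linearized about synchrony. This is the basis of the master stability function [1] and of many conditions for phase locking [2]. Far from synchrony there is no evident reason for it to matter.

McGraw and Menzinger [3,4] nevertheless found that it does. They projected the time-averaged frequencies of Kuramoto oscillators onto the Laplacian eigenvectors. In their simulations these *normal velocities* decreased almost independently as the coupling grew, generally faster for larger eigenvalues. On clustered networks the main spectral peak locked while the low modes kept drifting. They gave no formula for the normal velocities, and regarded the quasi-independence as surprising.

Later analyses have mostly stayed near full or cluster synchrony. Kalloniatis [5] expanded the mode equations about the synchronized state. Small noise about that state gives phase correlations proportional to the pseudoinverse of $L$ [6]. Exact cluster synchronization has been related to equitable partitions, with equal frequencies inside each cluster [7,8], and to the associated eigenvectors [9].

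At weak coupling, formal second-order frequency shifts are used in the renormalization of oscillator chains [10], and kinetic theory gives correlations for global coupling [11]. The closest recent work, by Légaré et al. [12], expands pairwise correlations on general networks in powers of the coupling. That expansion is made at a fixed observation time, and its remainder is not required to be uniform in time. We know of no earlier derivation of the long-time normal velocities in an unlocked network with random frequencies.

The difficulty is resonance. The formal shift $-\beta^2\sum_jA_{ij}/(\omega_i-\omega_j)$ is not integrable over the frequencies. At any coupling, a large network also contains locked pairs and larger resonant groups, whose motion need not be regular. We handle this by comparing each link with an isolated pair. The ingredients are classical: Adler's equation [13], first-order averaging, and moment identities of the kind used in [11,12]. What is new is an error estimate for infinite times and all initial phases, and the laws that follow from it.

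Section II defines the model, and Section III proves the estimate for one link. Section IV derives the main result, Theorem 1. Section V treats clustering, Section VI treats the low modes of modular networks, and Section VII states what remains open.

## II. Normal Velocities and the Two-Oscillator Problem

We consider
$$\dot\phi_i=\omega_i+\beta\sum_jW_{ij}\sin(\phi_j-\phi_i)+p_i(t),\qquad |p_i|\le\delta, \tag{1}$$
with $W_{ij}\ge0$, $W_{ii}=0$ and intensities $K_i=\sum_jW_{ij}$. Nodes $i,j$ are *linked* if $W_{ij}+W_{ji}>0$. The Kuramoto model has $\delta=0$; the continuous perturbation $p$ is needed only in Section VI. Our $\beta$ is the coupling of [3] divided by the mean intensity.

The $\omega_i$ are independent and have a common density $g\le M$, with mean zero and variance $\sigma^2$. We assume $\mathbb E e^{t\omega_i}\le e^{Mt^2/2}$ for all real $t$. The uniform law on $[-1,1]$ used in [3] qualifies with $M=1$. Constants $C$ depend only on $M$. The initial phases and $p$ may depend on $\omega$.

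The observed frequencies, their second moments and the normal velocities are
$$\Omega=\frac{\phi(T)-\phi(0)}T,\qquad \Gamma=\mathbb E[\Omega\Omega^{\mathsf T}],\qquad \Omega^\alpha=V^\alpha\cdot\Omega .$$
Here $L=\mathrm{diag}(K_i)-W$. For symmetric $W$, the $V^\alpha$ are orthonormal eigenvectors of $L$, with eigenvalues $\lambda_1\le\dots\le\lambda_N$.

We do not assume that $\Omega$ converges. Every error bound refers to the upper limit as $T\to\infty$ on a fixed network. For a given trajectory, $\langle\cdot\rangle$ denotes a time average along any sequence $T\to\infty$ on which the averages in question converge. Bounds valid for all such sequences pass to expectations by Fatou's lemma.

Put $\ell(a)=\log(e+1/a)$. If a random variable $X$ has density at most $M$, direct integration gives
$$\mathbb E\min(1,a/|X|)\le Ca\,\ell(a),\qquad \mathbb E\big[|X|^{-1};|X|\ge a\big]\le C\ell(a). \tag{2}$$

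An isolated pair obeys Adler's equation $\dot x=\Delta-b\sin x$, where $x=\phi_i-\phi_j$, $\Delta=\omega_i-\omega_j$ and $b=\beta(W_{ij}+W_{ji})$. Its mean velocity and its mean of $\sin x$ are
$$\rho_b(\Delta)=\operatorname{sgn}(\Delta)\sqrt{(\Delta^2-b^2)_+},\qquad S=\frac{\Delta-\rho_b(\Delta)}b .$$
One checks that $|S|\le\min(1,b/|\Delta|)$, that $\int S^2\,d\Delta=4b/3$, and that
$$2\Delta S=b+bS^2-(b-\Delta^2/b)_+ .$$
The last two terms have equal integrals over $\Delta$. The density of $\Delta$ is continuous and bounded by $M$, and its value at zero is $g_2=\int g^2$. Hence
$$\mathbb ES^2\le Cb,\qquad |\mathbb E[\Delta S]-b/2|\le Cb^2, \tag{3}$$
and, as $b\to0$,
$$\mathbb ES^2=\tfrac43g_2b+o(b),\qquad \mathbb E[\Delta S]=b/2+o(b^2). \tag{4}$$

## III. A Single Link: Resonance and Nonresonance

Now fix a link $ij$ of the full network, and let $s=s_{ij}=\langle\sin(\phi_i-\phi_j)\rangle$.

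**Lemma 1.** *Let $\varepsilon\ge\delta$, and suppose that $\beta K_l\le\varepsilon$ for $l=i,j$ and for all nodes linked to them. Write $\ell=\ell(\varepsilon)$. There is a function $R(\omega)$ such that $|s-S|\le R$ on every trajectory, and*
$$\mathbb ER\le C(\varepsilon^2\ell^2+\delta\ell).$$

*Proof.* Since $|s-S|\le2$, we may assume $\varepsilon\le1$ and truncate $R$ at 2. Each node mentioned satisfies $|\dot\phi_l-\omega_l|\le2\varepsilon$. Let $q$ be an integer vector supported on these nodes. The derivative of $e^{\mathrm iq\cdot\phi}$ has zero time average, so
$$|\langle e^{\mathrm iq\cdot\phi}\rangle|\le\min\big(1,\,2\varepsilon\|q\|_1/|q\cdot\omega|\big). \tag{5}$$

The phase difference obeys
$$\dot x=\Delta-b\sin x+u,\qquad u=\sum_fc_f\sin y_f+p_i-p_j . \tag{6}$$
Here $f$ runs over the other links at $i$ or $j$, and $y_f$ is the phase difference across $f$. We have $b\le2\varepsilon$ and $\sum_f|c_f|\le2\varepsilon$.

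Let $\Delta_f$ be the frequency difference across $f$, and let $\mathbb E'$ denote expectation conditional on $\omega_i,\omega_j$. Each $\Delta_f$ contains a third frequency, so its conditional density is at most $M$. Averaging (6) gives
$$b(S-s)=\langle\dot x\rangle-\rho_b(\Delta)-\langle u\rangle. \tag{7}$$

*The case $|\Delta|\ge2b$.* Here $|S|\le b/|\Delta|\le1/2$, and the Poisson kernel identity reads
$$\frac{\rho_b(\Delta)}{\Delta-b\sin x}=1+2\sum_{n\ge1}S^n\cos n(x-\pi/2).$$
Multiply (6) by this function and average. The left side becomes $\langle\dot x\rangle$. With (7) we obtain the exact relation
$$b(S-s)=2\sum_{n\ge1}S^n\langle u\cos n(x-\pi/2)\rangle. \tag{8}$$
By (5),
$$|\langle ue^{\mathrm inx}\rangle|\le U_n:=2\delta+\sum_{f,\pm}|c_f|\min\Big(1,\frac{8n\varepsilon}{|n\Delta\pm\Delta_f|}\Big).$$
Set $U=4\sum_n2^{-n}U_n$. Then (2) gives
$$\mathbb E'U\le C(\varepsilon^2\ell+\delta), \tag{9}$$
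and (8) gives $|S-s|\le U/|\Delta|$.

By (2), the event $|\Delta|\ge\varepsilon^2$ therefore contributes at most $C\ell(\varepsilon^2\ell+\delta)$ to $\mathbb ER$. The event $|\Delta|<\varepsilon^2$ contributes at most $C\varepsilon^2$.

*The case $|\Delta|<2b$.* We remove the rapidly oscillating part of $u$. Define
$$v=-\sum_{f:\,|\Delta_f|>\varepsilon}\frac{c_f\cos y_f}{\Delta_f},\qquad h=\sum_f|c_f|\min\Big(1,\frac\varepsilon{|\Delta_f|}\Big).$$
Since $|\dot y_f-\Delta_f|\le4\varepsilon$, we have $|v|\le h/\varepsilon$ and $|u-\dot v|\le4h+2\delta$. Thus $z=x-v$ satisfies
$$|\dot z-\Delta+b\sin z|\le\eta:=6h+2\delta,\qquad \mathbb E'\eta\le C(\varepsilon^2\ell+\delta). \tag{10}$$
Because $v$ is bounded, $|\langle u\rangle|\le\eta$. Comparison with Adler's equation places $\langle\dot x\rangle=\langle\dot z\rangle$ between $\rho_b(\Delta-\eta)$ and $\rho_b(\Delta+\eta)$.

Let $d=\big||\Delta|-b\big|\le b$. For $|t|\le3b$ we have $|\rho_b'(t)|\le C(b/||t|-b|)^{1/2}$. Integrating, separately for $\eta\le d/2$ and $\eta>d/2$, gives
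$$|\rho_b(\Delta\pm\eta)-\rho_b(\Delta)|\le C\eta\sqrt{b/d}\qquad(\eta\le b).$$
Hence (7) yields $|S-s|\le C\eta/\sqrt{bd}$. This bound is trivially true for $\eta>b$ as well. Finally $\int_{|\Delta|<2b}(bd)^{-1/2}d\Delta=8$, so by (10) this case contributes at most $C(\varepsilon^2\ell+\delta)$. ∎

## IV. Laplacian Spectra and Frequency Correlations

Let $\tilde L$ be the Laplacian of the weights
$$\tilde W_{ij}=\tfrac12W_{ij}(W_{ij}+W_{ji}).$$
On an unweighted, undirected network $\tilde L=L$. We write $\|\cdot\|_{\rm tr}$ for the sum of singular values.

**Theorem 1.** *For each node choose $\varepsilon_i>0$ with $\varepsilon_i\ge\delta$ and $\varepsilon_i\ge\beta K_l$ for all $l$ within two links of $i$. Put $\tau_i=\varepsilon_i^3\ell(\varepsilon_i)^{5/2}+\delta$. Then, on every network and for all initial phases,*
$$\Gamma=\sigma^2I-\tfrac12\beta^2(\tilde L+\tilde L^{\mathsf T})+Z, \tag{11}$$
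*where*
$$\|Z\|_{\rm tr}\le C\sum_i\tau_i,\qquad |Z_{ij}|\le C(\tau_i+\tau_j).$$

*Proof.* Let $D=\Omega-\omega$, so that $D_i=-\beta\sum_jW_{ij}s_{ij}+\langle p_i\rangle$. Then
$$\Gamma=\sigma^2I+X+X^{\mathsf T}+Y,\qquad X=\mathbb E[\omega D^{\mathsf T}],\quad Y=\mathbb E[DD^{\mathsf T}].$$
We shall prove two claims:

1. Column $i$ of $X+\frac12\beta^2\tilde L^{\mathsf T}$ has Euclidean norm at most $C\tau_i$.
2. $Y_{ii}\le C\tau_i$.

These suffice, because the trace norm is at most the sum of the column norms and $Y$ is positive semidefinite.

Write $\varepsilon=\varepsilon_i$ and $\ell=\ell(\varepsilon)$. If $\varepsilon>1$, both claims follow from $|D_i|\le2\varepsilon$ and $\beta^2\sum_j\tilde W_{ij}\le\varepsilon^2$. Assume $\varepsilon\le1$, and write $s_{ij}=S_{ij}+r_{ij}$.

The quantity $S_{ij}$ depends only on $\omega_i-\omega_j$ and changes sign when the two frequencies are exchanged. With $\mathbf 1_i$ denoting a coordinate vector, (3) gives
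$$\mathbb E[\omega S_{ij}]=\tfrac12\mathbb E[\Delta S_{ij}](\mathbf 1_i-\mathbf 1_j)=\big(\tfrac14b_{ij}+O(\varepsilon^2)\big)(\mathbf 1_i-\mathbf 1_j).$$
Multiplying by $-\beta W_{ij}$ and summing over $j$ gives column $i$ of $-\frac12\beta^2\tilde L^{\mathsf T}$, with error $O(\varepsilon^3)$.

The remainder $r_{ij}$ may depend on all the frequencies. For every unit vector $y$, however, $\Pr(|y\cdot\omega|>t)\le2e^{-t^2/2M}$. Taking $t=\sqrt{8M\ell}$ and using Lemma 1, we find
$$|\mathbb E[(y\cdot\omega)r_{ij}]|\le t\,\mathbb E|r_{ij}|+2\,\mathbb E\big[|y\cdot\omega|;|y\cdot\omega|>t\big]\le C(\varepsilon^2\ell^{5/2}+\delta\ell^{3/2}).$$
The supremum over $y$ is the norm of $\mathbb E[\omega r_{ij}]$. Summing with the weights $\beta W_{ij}$, whose total is at most $\varepsilon$, gives at most $C\tau_i$. The term containing $p_i$ has norm at most $\sigma\delta$. This proves the first claim.

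For the second, note that $s_{ij}^2\le S_{ij}^2+2|r_{ij}|$. The Cauchy–Schwarz inequality, (3) and Lemma 1 then give
$$Y_{ii}\le2\delta^2+2\varepsilon\sum_j\beta W_{ij}\,\mathbb Es_{ij}^2\le C\tau_i.\qquad ∎$$

Consider the Kuramoto model on an unweighted, undirected network, and take $\varepsilon=\beta k_{\max}$, where $k_{\max}$ is the largest degree. In the Laplacian eigenbasis the theorem says that
$$\frac1N\sum_\alpha\big|\mathbb E(\Omega^\alpha)^2-(\sigma^2-\beta^2\lambda_\alpha)\big|\le C\varepsilon^3\ell(\varepsilon)^{5/2}. \tag{12}$$
The same bound holds for $N^{-1}\sum_\alpha|\mathbb E[\Omega^\alpha\Omega^{\pi(\alpha)}]|$, where $\pi$ is any permutation without fixed points.

Both features reported in [3] are therefore present from the onset of entrainment. The modes are uncorrelated to leading order, and each loses variance in proportion to its eigenvalue. The coefficient does not depend on $g$.

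On a fixed network, $(\sigma^2I-\Gamma)/\beta^2\to L$ as $\beta\to0$. The Laplacian eigenspaces are thus the limiting principal subspaces of the observed frequencies. The entrywise bound gives $\Gamma_{ij}/\beta^2\to A_{ij}$ for $i\ne j$, so the frequency statistics determine the network.

The local form of the error also covers Erdős–Rényi networks of fixed mean degree. There the largest degree within two links of a node has a third moment bounded uniformly in $N$. The expected error per mode is therefore again $O(\beta^3\ell(\beta)^{5/2})$.

With unequal weights the relevant matrix is in general no longer $L$. For symmetric couplings it is the Laplacian of the *squared* weights. For normalized inputs, $W_{ij}=A_{ij}/k_i$, we find
$$\Gamma_{ii}=\sigma^2-\frac{\beta^2}{2k_i}\Big(1+\sum_j\frac{A_{ij}}{k_j}\Big)+O(\beta^3\ell(\beta)^{5/2}).$$
The leading loss of variance is now at most $\beta^2$ at every node, whereas without normalization it is $\beta^2k_i$. This agrees with the observation in [3] that normalization removes the early entrainment of hubs.

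## V. Clustering and the Onset of Entrainment

By (12), the total variance depends at second order only on the mean degree. To see clustering we need the next term. Let $\gamma_i$ be the local clustering coefficient, so that $k_i(k_i-1)\gamma_i$ is twice the number of triangles at $i$. A bar over a structural quantity denotes its average over nodes.

**Theorem 2.** *Let the network be unweighted and undirected, with $\delta=0$. Let the initial phases be independent, uniform and independent of $\omega$. As $\beta\to0$, uniformly over networks with degrees at most a fixed $k_{\max}$,*
$$\frac1N\sum_\alpha\mathbb E(\Omega^\alpha)^2=\sigma^2-\beta^2\bar k+\beta^3g_2\Big(\frac83\,\bar k-\pi\,\overline{k(k-1)\gamma}\Big)+o(\beta^3). \tag{13}$$

*Proof.* Here $b=2\beta$ and $\varepsilon=\beta k_{\max}$, and implied constants may depend on $k_{\max}$. We have
$$|\Omega|^2=|\omega|^2-2\beta\sum_{\rm links}\Delta s+\beta^2\sum_i\Big(\sum_jA_{ij}s_{ij}\Big)^2 .$$
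In the last term, Lemma 1 lets us replace $s$ by $S$. By (2), products of $S$ on distinct links have expectation $O(\beta^2\ell^2)$. By (4), this term therefore has expectation $\frac83g_2\beta^3N\bar k+o(N\beta^3)$.

Next we evaluate $\mathbb E[\Delta s]$. For $|\Delta|\ge2b$, multiply (8) by $\Delta/b$ and use $2\Delta S/b=1+S^2$. This gives
$$|\Delta(S-s)-\langle u\sin x\rangle|\le CbU/|\Delta|.$$
For $|\Delta|<2b$ the left side is at most $2bR+U_1$. By (2), (9) and Lemma 1, the two regions together contribute $O(\beta^3\ell^2)$ in expectation. Thus (4) gives
$$\mathbb E[\Delta s]=\beta-\mathbb E\langle u\sin x\rangle+o(\beta^2).$$
The product formula for sines gives
$$-\sum_{\rm links}u\sin x=\frac\beta2\sum_i\sum_{j\ne l}A_{ij}A_{il}\big[\cos(\phi_j-\phi_l)-\cos(2\phi_i-\phi_j-\phi_l)\big]. \tag{14}$$
We show that a cosine in (14) has expected time average $\pi g_2\beta+o(\beta)$ if its argument is the phase difference across a link, and $o(\beta)$ otherwise. Substituting these values yields (13).

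*Arguments that are not link differences.* Write the argument as $q\cdot\phi$. Then $q\cdot(\dot\phi-\omega)$ is a sum of at most $4k_{\max}$ terms $\pm\beta\sin(q'\cdot\phi)$. Each $q'$ is a difference of two coordinate vectors and is not parallel to $q$. Averaging the derivative of $e^{\mathrm iq\cdot\phi}$ and then applying (5) gives
$$|\langle e^{\mathrm iq\cdot\phi}\rangle|\le\frac\beta{|q\cdot\omega|}\sum_{q',\pm}\min\Big(1,\frac{C\varepsilon}{|(q\pm q')\cdot\omega|}\Big).$$
The two linear forms in each term are linearly independent and have integer coefficients. Their joint density is therefore at most $M^2$, and each marginal density is at most $M$.

Use the trivial bound when $|q\cdot\omega|<\beta^2$. On the rest of the unit square use the joint density, and outside the square use (2). The resulting expectation is $O(\beta^2\ell^2)$.

*Link differences.* For $|\Delta|\ge2b$, multiply (6) by
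$$\frac{\cos x}{\Delta-b\sin x}=-\frac2b\sum_{n\ge1}S^n\sin n(x-\pi/2)$$
and average. The left side vanishes, and we get $|\langle\cos x\rangle|\le U/|\Delta|$. This contributes $O(\beta^2\ell^2)$.

For $|\Delta|<2b$, condition on $\nu=\Delta/b$. By (10), both $\eta/b$ and $\sup_t|x-z|$ tend to zero in probability, uniformly over the networks.

If $|\nu|>1$, the same test function applied to $z$ gives $|\langle\cos z\rangle|\le\eta/(|\Delta|-b)$, which tends to zero in probability.

If $|\nu|<1$, remove small neighborhoods of the two equilibria of Adler's equation. On the remaining arcs, (10) shows that $\dot z$ has the unperturbed sign once $\eta/b$ is small. Unless $z$ starts near the unstable equilibrium, it then enters the neighborhood of the stable one and stays there. Since $x(0)$ is uniform and independent of $\omega$, the exception has arbitrarily small probability.

Hence $\langle\cos x\rangle\to\sqrt{(1-\nu^2)_+}$ in probability for $|\nu|\ne1$. Dominated convergence gives
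$$\mathbb E\langle\cos x\rangle=bg_2\int_{-1}^1\sqrt{1-\nu^2}\,d\nu+o(\beta)=\pi g_2\beta+o(\beta).\qquad ∎$$

At fixed degrees, adding triangles thus lowers the frequency variance at weak coupling, and a given $\gamma_i$ counts most at a hub. The mechanism is visible in (14): two neighbors of $i$ that are linked and locked to each other act on $i$ coherently.

This is a rigorous local counterpart of the early partial synchronization found on clustered networks in [3,14]. It does not locate a macroscopic transition. Equation (13) also shows that the exponent 3 in Theorem 1 cannot be raised.

## VI. Low-Lying Modes: Communities, Localization and Locking

We now turn to states in which most modes have already locked. In this section $W$ is symmetric, $\delta=0$ and $|\omega_i|\le1$.

Partition the network into $m$ connected communities $\mathcal C_a$, of sizes $n_a\le n$. Split $L=L_{\rm in}+L_{\rm ex}$ into internal and external links. Let $\mu$ be the smallest nonzero eigenvalue of $L_{\rm in}$, and let $\kappa$ be the largest external intensity of a node. Then $\|L_{\rm ex}\|\le2\kappa$. We assume that
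$$\theta:=\frac{\pi(1+\beta\kappa)(1+\frac12\log n)}{\beta\mu}\le\frac14 ,$$
which implies $\kappa/\mu\le\theta/\pi$. We also assume that the initial phases of each community lie in an interval of length 1. No regularity of the external links is required.

Let $\Pi$ be the orthogonal projection onto vectors constant on communities. The min–max principle gives $\lambda_m\le2\kappa<\mu\le\lambda_{m+1}$. We call the first $m$ modes the low modes, and the others the main peak.

**Lemma 2.** *After a transient, the phases of each community stay within an interval of length $2\theta$. Moreover $\Omega=\Pi\Omega$ and $|\Omega|\le|\Pi\omega|$ in the limit. For a low mode $V$ with eigenvalue $\lambda$, the vector $r=V-\Pi V$ satisfies*
$$|r|\le\theta,\qquad r^{\mathsf T}L_{\rm ex}r\le\theta^2\lambda,\qquad (\Pi V)^{\mathsf T}L_{\rm ex}\Pi V=\lambda(1+O(\theta)). \tag{15}$$

*Proof.* We use the standard cohesiveness argument [2], together with a heat kernel bound. Suppose the spread (maximum minus minimum) of a community's phases is at most $\pi/2$. Its equations are then a diffusion with symmetric time-dependent weights $\beta W_{ij}\sin(\phi_j-\phi_i)/(\phi_j-\phi_i)\ge2\beta W_{ij}/\pi$. The forcing is bounded by $1+\beta\kappa$.

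The propagator does not increase spread, and it contracts mean-zero vectors in Euclidean norm at rate $c=2\beta\mu/\pi$. Over a time $t$ it therefore multiplies spread by at most $\min(1,\sqrt n\,e^{-ct})$. The integral of this factor is $(1+\frac12\log n)/c$. By Duhamel's formula, the spread of the phases is at most
$$\min(1,\sqrt n\,e^{-ct})+\theta<\pi/2 .$$
Continuity closes the argument and proves the first claim. It also gives $\Omega=\Pi\Omega$.

The coupling force is the gradient of a bounded potential. Hence
$$|\Omega|^2\le\langle|\dot\phi|^2\rangle=\omega\cdot\Omega=\Pi\omega\cdot\Omega ,$$
and so $|\Omega|\le|\Pi\omega|$.

Finally, $L_{\rm in}r=\lambda V-L_{\rm ex}V$ gives $|L_{\rm in}r|^2\le\lambda^2+2\kappa\lambda\le4\kappa\lambda$. Thus $|r|^2\le4\kappa\lambda/\mu^2$ and $r^{\mathsf T}L_{\rm in}r\le4\kappa\lambda/\mu$. Together with $\lambda=r^{\mathsf T}L_{\rm in}r+V^{\mathsf T}L_{\rm ex}V$ and the triangle inequality for the $L_{\rm ex}$ seminorm, these imply (15). ∎

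Let $w_{ab}$ be the total weight between distinct communities $a$ and $b$, and let $\bar V_a^\alpha$ be the mean of $V^\alpha$ on $\mathcal C_a$. Define
$$\Lambda_\alpha=\sum_{a<b}w_{ab}^2(\bar V^\alpha_a-\bar V^\alpha_b)^2 .$$

**Theorem 3.** *The whole main peak satisfies*
$$\sum_{\alpha>m}\mathbb E(\Omega^\alpha)^2\le(2\kappa/\mu)^2\,m\sigma^2 . \tag{16}$$
*If all communities have size $n$ and $\varepsilon=\beta n^{-1/2}\max_a\sum_bw_{ab}>0$, the low modes satisfy*
$$\frac1m\sum_{\alpha\le m}\big|\mathbb E(\Omega^\alpha)^2-(\sigma^2-\beta^2\Lambda_\alpha)\big|\le C\big(\varepsilon^3\ell(\varepsilon)^{5/2}+\theta\varepsilon+\theta^2\big). \tag{17}$$
*If every nonzero $w_{ab}$ equals 1, then $\Lambda_\alpha=\lambda_\alpha(1+O(\theta))$.*

*Proof.* By Lemma 2, $|L\Omega|=|L_{\rm ex}\Omega|\le2\kappa|\Pi\omega|$. Since $\mathbb E|\Pi\omega|^2=m\sigma^2$, we obtain (16).

Let $\Phi_a$ be the mean phase of $\mathcal C_a$, and put $\xi_a=n_a^{-1/2}\sum_{i\in\mathcal C_a}\omega_i$. In the time variable $t'=t/\sqrt n$, after the transient,
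$$\frac{d\Phi_a}{dt'}=\xi_a+\frac\beta{\sqrt n}\sum_bw_{ab}\sin(\Phi_b-\Phi_a)+p_a,\qquad |p_a|\le4\theta\varepsilon\le\varepsilon .$$
The $\xi_a$ are independent and identically distributed, with the same variance and exponential moment bound as $\omega_i$.

Their density is at most $\sqrt2M$. Indeed, if independent variables have densities bounded by $M$, any linear combination with a unit coefficient vector has density at most $\sqrt2M$ [15, Theorem 1.2].

Theorem 1 therefore applies to the rescaled community frequencies. In the limit, $\Omega^\alpha$ is the projection of their vector onto $y^\alpha=(\sqrt n\,\bar V_a^\alpha)_a$. We have $1-\theta^2\le|y^\alpha|^2\le1$ and $\sum_\alpha y^\alpha y^{\alpha\mathsf T}\le I$. The latter gives $\sum_\alpha|y^{\alpha\mathsf T}Zy^\alpha|\le\|Z\|_{\rm tr}$, and (17) follows. The last assertion is (15). ∎

As an example, take cliques of size $n$ joined by single links along any graph of bounded degree. The total in (16) is then $O(m/n^2)$ once $\beta\gg(\log n)/n$. For
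$$n^{-1/4}\sqrt{\log n}\ll\beta\ll\sqrt n$$
we have $\theta\ll\varepsilon\ll1$, so the error in (17) is $o(\varepsilon^2)$. Here the main peak is locked and the low modes drift, as in [3], and the low modes again obey the law $\sigma^2-\beta^2\lambda$.

When the communities interact only through a large core, the low modes can be followed through their entire transitions. Let $\mathcal C_0$ be the core, and suppose that each other community is linked only to it, with total weight $w_a>0$. Put
$$\chi^a=\mathbf 1_{\mathcal C_a}/\sqrt{n_a},\qquad P_a=1/n_a,\qquad B_a=\beta w_a/\sqrt{n_a}.$$
Thus $P_a$ is the inverse participation ratio of $\chi^a$. The $\xi_a$ are defined as in the proof above.

**Theorem 4.** *Consider a sequence of such systems with $m$ fixed, $\theta\to0$, and with $n_a/n_0\to0$ and $B_a$ bounded for each $a\ge1$. Suppose that the ratios $(w_a/n_a)/(w_1/n_1)$ tend to distinct positive limits. Then the nonconstant low modes can be labeled and signed so that*
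$$|V^a-\chi^a|\to0,\qquad \lambda_a\sim w_a/n_a,\qquad \mathbb E\big|\Omega^a-\rho_{B_a}(\xi_a)\big|^2\to0 .$$
*The normal velocities are thus asymptotically independent, and*
$$\mathbb E(\Omega^a)^2=\mathbb E\big(\xi_a^2-\beta^2\lambda_a^2/P_a\big)_++o(1). \tag{18}$$

*Proof.* Let $\lambda_*=w_1/n_1$ and $Q=\Pi L_{\rm ex}\Pi$. In the basis $\chi^0,\dots,\chi^{m-1}$, the nonzero entries of $Q$ are
$$Q_{aa}=\frac{w_a}{n_a},\qquad Q_{0a}=Q_{a0}=-\frac{w_a}{\sqrt{n_an_0}},\qquad Q_{00}=\sum_a\frac{w_a}{n_0}.$$
So $Q/\lambda_*$ tends to a diagonal matrix with distinct entries, the first being zero.

A low mode has $\lambda\le\|Q\|=O(\lambda_*)$ by the min–max principle. Projecting its eigenvalue equation and using (15) gives
$$|(Q-\lambda)\Pi V|=|\Pi L_{\rm ex}r|\le\|Q\|^{1/2}(r^{\mathsf T}L_{\rm ex}r)^{1/2}=O(\theta\lambda_*).$$
Each low mode therefore approaches one of the $\pm\chi^a$, with the stated eigenvalue. By orthogonality, different modes approach different $\chi^a$.

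The mean phase of the core satisfies
$$\sqrt{n_a}\,|\dot\Phi_0|\le\zeta:=\sqrt{n_a/n_0}\,|\xi_0|+\sum_{c\ge1}B_c\frac{\sqrt{n_an_c}}{n_0},$$
and $\zeta\to0$ in mean square. In the time variable $t/\sqrt{n_a}$, the difference $\Phi_a-\Phi_0$ obeys Adler's equation with detuning $\xi_a$ and coupling $B_a$, up to a forcing bounded by $4\theta B_a+\zeta$.

The comparison principle and the bound $|\rho_B(x+h)-\rho_B(x)|\le|h|+\sqrt{2B|h|}$ show that $\chi^a\cdot\Omega-\rho_{B_a}(\xi_a)\to0$ in mean square. Finally, Lemma 2 gives $|\Omega^a-\chi^a\cdot\Omega|\le|V^a-\chi^a|\,|\Pi\omega|$, which also tends to zero in mean square. ∎

In [3] a mode is called locked when $\mathbb E(\Omega^\alpha)^2<0.01$. Suppose that $\sigma^2>0.01$ and that the communities are large, so that $\xi_a$ is asymptotically Gaussian. In the regime of Theorem 4, this level is then crossed at
$$\beta_c\sim c\,\sqrt{P_a}/\lambda_a , \tag{19}$$
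where $c$ solves $\mathbb E(\xi^2-c^2)_+=0.01$ for $\xi\sim\mathcal N(0,\sigma^2)$.

At equal localization, (19) gives the ordering observed in [3]. Unequal localization can reverse it. Attach cliques of sizes $n$ and $16n$ to a clique of size $n^2$, by one and eight disjoint links respectively, and take $\beta$ of order $\sqrt n$. The eigenvalues are asymptotically $1/n$ and $1/(2n)$, but $B_2=2B_1$. The lower mode locks first, at half the coupling needed by the higher one.

## VII. Conclusions

We have shown that the Laplacian governs frequency entrainment at the incoherent end of the synchronization process, where no linearization about synchrony is available. It is the leading correction to the second moments of the observed frequencies, for all initial phases and infinite times. This proves, at weak coupling, the ordering and the approximate decorrelation of the modes found in [3]. Triangles give an explicit third-order correction. On strongly modular networks the same mechanism acts on the low modes after the main peak has locked. For communities attached to a core, the independent transitions can be computed completely.

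These results do not cover intermediate couplings on general networks, and we do not claim that the parameters simulated in [3] lie within our asymptotic regimes. Theorem 1 holds for scale-free networks, but its error bound is then dominated by the hubs. Theorems 3 and 4 assume initial coherence within each community.

Equation (13) suggests that the full third-order term of $\Gamma$ is $\beta^3g_2(\frac83L-\pi L_\triangle)$, where $L_\triangle$ weights each link by the number of triangles containing it. We have proved only the trace of this formula. Establishing it mode by mode appears to require control of the attractors of resonant triples.
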